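\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{times}

\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\enc}{enc}
\DeclareMathOperator{\loss}{loss}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ot}{\widetilde{\mathcal{O}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tab}{\mathcal{T}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainagain}{Theorem \ref{thm:main}}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{A Short Proof for Deterministic Heavy Hitters\\ with Sublinear Query Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li and Nakos showed that $\ell_1$ heavy hitters can be recovered deterministically in the general turnstile model, in time $\Oh(\epsilon^{-6}\poly(\log n))$, from a linear sketch with $\Oh(\epsilon^{-2}\log n\log^*(1/\epsilon))$ rows. We give a short proof of their theorem, which also removes the factor $\log^*(1/\epsilon)$. It uses one weak system and one loop. The original proof rests on cluster-preserving clustering; we replace this by a small semidefinite program, whose rounding is analysed by one trace inequality. The only outside tools are textbook ones: limited-independence hashing, constant-degree expanders, good binary codes and the ellipsoid method. Their theorem on $\ell_1/\ell_1$ recovery is reproved as an intermediate step.
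\end{abstract}

\section{Introduction}

The \emph{heavy hitters} of a vector are the coordinates that carry a noticeable share of its mass. We wish to find them from a short summary of the vector, with no probability of error, and in much less time than it would take to examine every coordinate.

\medskip
\noindent\textbf{Streaming Models.} A stream consists of increments to the coordinates of a vector $x\in\R^n$. In the \emph{general turnstile model}, which is the model of this paper, both the increments and the coordinates may have either sign. The \emph{strict turnstile model} promises that $x$ stays nonnegative, so that coordinates cannot cancel one another.

\medskip
\noindent\textbf{Sketching Algorithms.} Our summary is a linear sketch $\Phi x$ with $\Phi\in\R^{m\times n}$. A scheme is \emph{deterministic}, or \emph{for-all}, if one matrix and one deterministic decoder work for every $x$. As in~\cite{LN18}, the matrix is obtained by the probabilistic method and is not claimed to be explicit.

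\subsection{$\ell_\infty/\ell_1$ Sparse Recovery}

Let $x_{-r}$ denote $x$ with its $r$ entries of largest magnitude set to zero. The $\ell_\infty/\ell_1$ problem asks for a sparse $\hat x$ such that
\begin{equation}\label{eq:goal}
\|x-\hat x\|_\infty\le\epsilon\|x_{-r}\|_1 .
\end{equation}
The guarantee gets stronger as $r$ grows. Nelson, Nguyen and Woodruff~\cite{NNW12} reached $r=\lceil1/\epsilon^2\rceil$ with $\Oh(\epsilon^{-2}\log n)$ rows, but their decoder takes time superlinear in $n$. The main theorem of Li and Nakos~\cite[Theorem~1]{LN18} reaches the same $r$ in time $\Oh(\epsilon^{-6}\poly(\log n))$, with $\Oh(\epsilon^{-2}\log n\log^*(1/\epsilon))$ rows. Cheraghchi and Nakos~\cite{CN20} later found an elementary and faster heavy hitters algorithm, which requires the strict turnstile model. For the general model we know of no proof other than the original one. We prove the following.

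\begin{theorem}[$\ell_\infty/\ell_1$]\label{thm:main}
For every $\epsilon\in(0,1]$ there is a matrix $\Phi\in\{0,1\}^{m\times n}$ with $m=\Oh(\epsilon^{-2}\log n)$ such that the following holds for all $x\in\R^n$. Given $\Phi x$ and any integer $0\le r\le\lceil1/\epsilon^2\rceil$, a deterministic algorithm finds an $(r+2\lceil1/\epsilon\rceil)$-sparse vector $\hat x$ satisfying~\eqref{eq:goal} in time $\Oh(\epsilon^{-6}\poly(\log n))$. The sketch and the matrix together occupy $\Oh(\epsilon^{-2}\log n)$ words.
\end{theorem}

\noindent\textbf{Sparsity of the Output.} The case $r=\lceil1/\epsilon^2\rceil$ is the theorem of Li and Nakos, with fewer rows and with one necessary correction. Their statement calls the output $\Oh(1/\epsilon)$-sparse, and no algorithm can achieve that: if $x$ has exactly $r$ nonzero entries, then~\eqref{eq:goal} forces $\hat x=x$. The sparsity in Theorem~\ref{thm:main} is thus optimal up to the additive term $2\lceil1/\epsilon\rceil$. An $\Oh(1/\epsilon)$-sparse output is obtained from the same sketch by taking $r=\lceil1/\epsilon\rceil$. More generally, for every prescribed sparsity we come within $\frac\epsilon2\|x_{-\lceil1/\epsilon^2\rceil}\|_1$ of the best possible error; see~\eqref{eq:anyt}.

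\subsection{$\ell_1/\ell_1$ Sparse Recovery}

Here the error is also measured in the $\ell_1$ norm. Porat and Strauss~\cite{PS12} gave a for-all scheme with sublinear decoding time. Gilbert, Li, Porat and Strauss~\cite{GLPS17} achieved $\Oh(\epsilon^{-2}k\log n)$ rows and time $\poly(k,1/\epsilon,\log n)$ under a restriction on $\epsilon$, which was lifted in~\cite[Theorem~3]{LN18}. We need this last result and prove it from scratch.

\begin{theorem}[$\ell_1/\ell_1$]\label{thm:l1}
For every $k\in[n]$ and $\epsilon\in(0,1]$ there is a matrix $\Phi\in\{0,1\}^{m\times n}$ with $m=\Oh(\epsilon^{-2}k\log n)$ such that, for all $x\in\R^n$, a deterministic algorithm finds from $\Phi x$ a $2k$-sparse vector $\hat x$ with
\[
\|x-\hat x\|_1\le(1+\epsilon)\|x_{-k}\|_1
\]
in time $\Oh(k^3\epsilon^{-4}\poly(\log n))$. The matrix can be stored in $\Oh(\epsilon^{-1}k\log n)$ words.
\end{theorem}

\section{Overview of Techniques}

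The proof in~\cite{LN18} builds two weak systems, that is, sketches that recover all but a few of the heavy hitters. The first is iterated to solve the $\ell_1/\ell_1$ problem. The second is run in a nested schedule of $\Oh(\log^*(1/\epsilon))$ rounds with $\Oh(\log\log(1/\epsilon))$ steps each. A Johnson--Lindenstrauss matrix then supplies the final estimates. Both weak systems import an isolation lemma and a noise bound from~\cite{GLPS17}, as well as the cluster-preserving clustering theorem of Larsen, Nelson, Nguyen and Thorup~\cite{LNNT16}. We use none of these imported results. There are two main simplifications.

\medskip
\noindent\textbf{One weak system suffices.} With $\Oh(R^2s\log n)$ rows, our weak system estimates every coordinate to within $\|x_{-s}\|_1/(Rs)$, with fewer than $s/4$ exceptions. Halving $s$ repeatedly gives Theorem~\ref{thm:l1}. When $s=1$, fewer than $s/4$ exceptions means \emph{no} exceptions. Hence one more call, with $s=1$ and $R=\Theta(1/\epsilon)$, gives Theorem~\ref{thm:main}. This call replaces the second weak system, the nested schedule and the Johnson--Lindenstrauss matrix.

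\medskip
\noindent\textbf{No clustering is needed.} To find a heavy index quickly, one cuts its encoding into $N=\Oh(\log n)$ chunks and lets each chunk point to its neighbours in an expander. The decoder must reassemble the chunks although a constant fraction of them, pointers included, are corrupted. This is the task that~\cite{LNNT16} solves by recursive spectral partitioning, with local repairs to every cut. We never partition the graph. For each starting chunk we ask for a nearby set that contains it, has at most one chunk per position, and keeps almost all the pointers of each member inside the set. We solve the semidefinite relaxation of this question. Taking the inner product of any solution with the inequality that defines an expander shows that some row of the solution spells out most of the codeword.

\medskip
\noindent\textbf{What is borrowed.} The measurements follow earlier work. Two-layer hashing and the halving loop are as in~\cite{PS12,GLPS17}, and Lemmas~\ref{lem:hash}, \ref{lem:bad} and~\ref{lem:halve} are streamlined forms of arguments in those papers. The expander pointers, the use of two counters per bit and the search to logarithmic depth are from~\cite{GLPS17}. Subtracting an $\ell_1/\ell_1$ approximation before estimating coordinates is from~\cite{NNW12,LN18}, and for $s=1$ our hashing condition is essentially the incoherence used in~\cite{NNW12}. The statement of Lemma~\ref{lem:stitch} is essentially due to~\cite{LNNT16}; our contribution is its proof. That proof uses Upfal's pruning of faulty expanders~\cite{Upfal94}, and the principle that a semidefinite solution which is locally consistent on an expander is globally consistent. This principle comes from algorithms for unique games~\cite{AKKSTV08,MM10} and has been applied to list decoding in~\cite{DHKLT19,AJQST20}. The closest such work is~\cite{DHKLT19}, which lists solutions by repeatedly running the algorithm of~\cite{MM10} and removing what it finds. Because we constrain every node separately, we need neither that rounding algorithm nor the removal.

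\section{Preliminaries}

We assume $n\ge2$ and take logarithms to base $2$. The notation $\Ot(\cdot)$ hides factors of $\poly(\log n)$. Let $H(x,s)$ be a set of $s$ indices at which $x$ is largest in magnitude, with ties broken arbitrarily, and let $x_S$ be $x$ with the entries outside $S$ set to zero. A word holds $\Theta(\log n)$ bits or one entry of the sketch. Sketch entries are only added, subtracted and compared, at unit cost. We write $J$ for the all-ones matrix and $\langle X,Y\rangle=\tr(XY)$ for symmetric $X,Y$. Recall that $\langle X,Y\rangle\ge0$ when $X,Y\succeq0$. Fix the constants
\[
\lambda=1/200,\qquad \delta=\lambda/10,\qquad \gamma=\delta/12,\qquad C=100/\gamma .
\]
We use three standard facts.

\begin{fact}[expanders; see {\cite[Chapter~21]{AB09}}]\label{fact:exp}
There is a constant $\Delta$ such that for every $N\ge1$ some $\Delta$-regular undirected multigraph $G$ on $[N]$, with loops allowed, has normalized second eigenvalue at most $\lambda$. In particular, its normalized adjacency matrix satisfies $A\preceq J/N+\lambda I$.
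\end{fact}

\begin{fact}[codes \cite{Forney66}]\label{fact:code}
There is an integer $c$ such that for every $L\ge1$ some code $\enc:\{0,1\}^L\to\{0,1\}^{cL}$ can be encoded, and decoded from a $1/10$ fraction of errors, in deterministic time $\poly(L)$.
\end{fact}

\begin{fact}[ellipsoid method \cite{GLS88}]\label{fact:sdp}
There is a deterministic polynomial-time algorithm that takes a rational $\xi>0$ and a bounded polytope $P$ of symmetric matrices, given by rational linear inequalities, and, if $P$ contains a positive semidefinite matrix, returns $Z\in P$ with $Z\succeq-\xi I$.\footnote{To meet the linear constraints exactly for $p\times p$ matrices, run the ellipsoid method on the set of symmetric $Z'\succeq-(\xi/2)I$ within entrywise distance $\xi/(2p)$ of $P$. This convex set contains a ball of radius $\xi/(2p)$ and has a polynomial-time separation oracle. Then move to an entrywise nearest point of $P$ by linear programming.}
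\end{fact}

\subsection{Two-layer Hashing Schemes}\label{sec:hash}

Fix integers $1\le s\le n$ and $1\le R\le\poly(n)$. Let $b=2^\ell$ be the least power of two with $b\ge CRs$, and put
\[
N=\lceil (C\log n)/\ell\rceil,\qquad M=c(c+2\Delta)\ell .
\]
Since $\ell=\Oh(\log n)$, we have $NM=\Oh(\log n)$.

\begin{definition}[two-layer scheme]
A two-layer scheme consists of first-layer functions $g_j:[n]\to[b^2]$ and second-layer functions $f_{j,t}:[b^2]\to[b]$, for $j\in[RN]$ and $t\in[M]$. Its \emph{hash functions} are the $RNM$ compositions $h_{j,t}=f_{j,t}\circ g_j$. The symbols $\E_h$ and $\Pr_h$ refer to $h=h_{j,t}$ for a uniformly random pair $(j,t)$.
\end{definition}

For any function $h$ and set $S$, let $\loss(h,S)=|S|-|h(S)|$. Expansion is the only combinatorial property of the scheme that we need.

\begin{lemma}[Expansion]\label{lem:hash}
There is a two-layer scheme such that
\begin{equation}\label{eq:loss}
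\E_h\loss(h,S)\le\gamma s/R\qquad\text{for all $S\subseteq[n]$ with $|S|\le3s$.}
\end{equation}
Each $g_j$ and $f_{j,t}$ can be stored in $\Oh(s)$ words and evaluated in time $\Ot(s)$.
\end{lemma}

\begin{proof}
Choose the functions independently, each from a $3s$-wise independent family: take a random polynomial of degree less than $3s$ over a binary field of size $\poly(n)$ and truncate its values. This gives the storage and evaluation bounds.

Suppose that $p$ such functions, with range size $q\ge b$, are each applied to a fixed set of at most $3s$ points. Reveal the values one at a time. There are at most $3sp$ steps, and each adds one to the total loss with conditional probability at most $3s/q$. So the total loss reaches $a=\gamma sp/(2R)$ with probability at most
\[
\binom{3sp}{\lceil a\rceil}\Big(\frac{3s}q\Big)^{\lceil a\rceil}
\le\Big(\frac{18eRs}{\gamma q}\Big)^{\lceil a\rceil}
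\le\Big(\frac b{2q}\Big)^{a}.
\]
Fix $S$. Apply this bound to the $g_j$ on $S$, with $(p,q)=(RN,b^2)$. Then condition on the $g_j$ and apply it to the $f_{j,t}$ on $g_j(S)$, with $(p,q)=(RNM,b)$. As $M\ge\ell$, both probabilities are at most $2^{-\gamma sN\ell/2}\le n^{-50s}$. Outside these two events each layer has average loss at most $\gamma s/(2R)$. Since $\loss(h_{j,t},S)=\loss(g_j,S)+\loss(f_{j,t},g_j(S))$, the set $S$ then satisfies~\eqref{eq:loss}. A union bound over the at most $n^{3s}$ nonempty sets $S$ finishes the proof.
\end{proof}

Fix such a scheme. Given $x\in\R^n$, put $\tau=\|x_{-s}\|_1/(Rs)$. Call $h$ \emph{noisy for $i$} if
\[
\sum_{i'\ne i:\ h(i')=h(i)}|x_{i'}|>\tau,
\]
and call $i$ \emph{bad} if $\Pr_h[h\text{ is noisy for }i]>\delta$.

\begin{lemma}[Few bad indices]\label{lem:bad}
For every $x\in\R^n$, fewer than $s/4$ indices are bad.
\end{lemma}

\begin{proof}
Suppose that $D$ is a set of $\lceil s/4\rceil$ bad indices. Let
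\[
U=\{i\notin D:\ \Pr\nolimits_h[h(i)\in h(D)]>\gamma/R\}.
\]
Then $|U|<s$, since $D$ together with $s$ elements of $U$ would violate~\eqref{eq:loss}. So $S=D\cup U\cup H(x,s)$ has at most $3s$ elements.

We count the $i\in D$ for which a random $h$ is noisy. At most $2\loss(h,S)$ elements of $S$ share a bucket with another element of $S$, which is at most $2\gamma s$ in expectation. The other elements of $D$ lie in distinct buckets and receive noise only from outside $S$. By the definition of $U$, their total noise has expectation at most
\[
\sum_{i\notin S}|x_i|\,\Pr\nolimits_h[h(i)\in h(D)]\le\frac\gamma R\|x_{-s}\|_1=\gamma s\tau .
\]
Hence in expectation $h$ is noisy for at most $\gamma s$ of them (for none if $\tau=0$). The expected count is therefore at most $3\gamma s=\delta s/4\le\delta|D|$. This is impossible when every element of $D$ is bad.
\end{proof}

\subsection{Message Encoding and Decoding}\label{sec:msg}

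Split the first-layer functions into $R$ \emph{groups} of $N$. The groups are treated alike and separately, so we describe one of them and call its functions $g_1,\dots,g_N$.

Write $i\in[n]$ as a string of $N\ell$ bits, and cut $\enc(i)$ into $N$ \emph{chunks} $m_{i,1},\dots,m_{i,N}$ of $c\ell$ bits each. Let $\Gamma_1(j),\dots,\Gamma_\Delta(j)$ be the neighbours of $j$ in the graph $G$ of Fact~\ref{fact:exp}. The \emph{message} of $i$ at \emph{position} $j\in[N]$ is the string
\[
\bar m_{i,j}=\big(m_{i,j},\ g_{\Gamma_1(j)}(i),\dots,g_{\Gamma_\Delta(j)}(i)\big)
\]
of $(c+2\Delta)\ell$ bits. Thus $\enc(\bar m_{i,j})$ has exactly $M$ bits.

A \emph{table} $\Tab$ assigns an arbitrary string $(\mu,a_1,\dots,a_\Delta)$ of the same format to each \emph{node} $u=(j,a)\in[N]\times[b^2]$. We call $\mu$ the chunk of $u$, and we say that $u$ \emph{points} to the nodes $\pi_d(u)=(\Gamma_d(j),a_d)$ for $d\in[\Delta]$.

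\begin{lemma}[Stitching]\label{lem:stitch}
Given any table $\Tab$, one can compute in time $\Ot(b^2)$ a list that contains every $i\in[n]$ such that $\Tab(j,g_j(i))=\bar m_{i,j}$ for all but at most $\lambda N$ positions $j$.
\end{lemma}

\begin{proof}
For a node $v$, let $V_v$ be the set of nodes reachable from $v$ along at most $2\rho$ pointers, where $\rho=\lceil\log_{4/3}N\rceil$. Let $P_v$ be the polytope of symmetric matrices $Z\in[0,1]^{V_v\times V_v}$ with $Z_{vv}=1$ and
\begin{align}
\sum_{a}Z_{u,(j,a)}&\le Z_{uu} &&\text{for all }u\in V_v,\ j\in[N],\label{eq:one}\\
\frac1\Delta\sum_{d=1}^{\Delta}Z_{u,\pi_d(u)}&\ge(1-3\lambda)Z_{uu} &&\text{for all }u\in V_v.\label{eq:stay}
\end{align}
Entries indexed by nodes outside $V_v$ are read as zero. By~\eqref{eq:one}, no entry of row $u$ exceeds $Z_{uu}$. The list is computed by Algorithm~\ref{alg:stitch}. Since $|V_v|\le(\Delta+1)^{2\rho}\le\poly(\log n)$, each of the $Nb^2$ nodes $v$ takes time $\poly(\log n)$.

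\begin{algorithm}[t]
\caption{Stitching the chunks of a table}\label{alg:stitch}
\begin{algorithmic}[1]
\For{each node $v$}
  \State use Fact~\ref{fact:sdp} to find $Z\in P_v$ with $Z\succeq-\frac{\lambda}{2N}I$; skip $v$ if none is found
  \For{each $u\in V_v$}
    \For{each position $j\in[N]$}
      \State $\mu_j\gets$ the chunk of the node $(j,a)\in V_v$ with $Z_{u,(j,a)}>Z_{uu}/2$, or zeros if there is none
    \EndFor
    \State decode $\mu_1\cdots\mu_N$, and add the result to the list if it lies in $[n]$
  \EndFor
\EndFor
\end{algorithmic}
\end{algorithm}

Fix $i$ as in the statement and put $w_j=(j,g_j(i))$. Let $F$ be the set of positions with $\Tab(w_j)\ne\bar m_{i,j}$, so $|F|\le\lambda N$. For $j\notin F$, the node $w_j$ has chunk $m_{i,j}$ and $\pi_d(w_j)=w_{\Gamma_d(j)}$.

\paragraph{Pruning.} Write $A(S,S')=\sum_{j\in S,\,j'\in S'}A_{jj'}$. Fact~\ref{fact:exp} gives
\begin{equation}\label{eq:mix}
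A(S,S)\le(|S|/N+\lambda)\,|S|\qquad\text{for all }S\subseteq[N].
\end{equation}
Start from $S=F$, and while some $j\notin S$ has $A(j,S)>3\lambda$, add it to $S$. Each addition raises $A(S,S)$ by more than $6\lambda$. If $F$ is empty, nothing is added. Otherwise there are fewer than $|F|$ additions, because after $|F|$ of them we would have $|S|=2|F|\le2\lambda N$ and $A(S,S)>3\lambda|S|$, contrary to~\eqref{eq:mix}. So the complement $W$ of the final set is nonempty, is disjoint from $F$, and satisfies
\begin{equation}\label{eq:core}
A(j,W)\ge1-3\lambda\qquad\text{for all }j\in W.
\end{equation}

\paragraph{Feasibility.} If $S\subseteq W$ and $|S|\le N/2$, then \eqref{eq:mix} and~\eqref{eq:core} give $A(S,W\setminus S)\ge(\frac12-4\lambda)|S|\ge|S|/3$. The columns of $A$ sum to one, so $S$ has at least $|S|/3$ neighbours in $W\setminus S$. Hence every ball of radius $\rho$ in the induced graph $G[W]$ has more than $N/2$ vertices, and $G[W]$ has diameter at most $2\rho$.

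Let $v$ be any node of $W^*=\{w_j:j\in W\}$. Paths in $G[W]$ give pointer paths in $W^*$, so $W^*\subseteq V_v$. By~\eqref{eq:core}, the positive semidefinite matrix $\mathbf 1_{W^*}\mathbf 1_{W^*}^{\top}$ lies in $P_v$. The algorithm therefore finds some matrix $Z$ for this $v$.

\paragraph{Rounding.} Define the $N\times N$ matrix $Y$ by $Y_{jj'}=Z_{w_j,w_{j'}}$ for $j,j'\in W$, and by zero elsewhere. Then $Y\succeq-\frac\lambda{2N}I$ and $\tr Y\ge Z_{vv}=1$. For $j\in W$, at most a $3\lambda$ fraction of the pointers of $w_j$ leave $W^*$, and the corresponding entries of $Z$ in~\eqref{eq:stay} are at most $Y_{jj}$. Dropping them gives $\sum_{j'}A_{jj'}Y_{jj'}\ge(1-6\lambda)Y_{jj}$. Summing over $j$ yields
\[
\langle A,Y\rangle\ge(1-6\lambda)\tr Y.
\]
The matrix $Q=J/N+\lambda I-A$ is positive semidefinite and has trace at most $2N$. Hence $\langle Q,Y\rangle\ge-\lambda\ge-\lambda\tr Y$, and
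\[
\frac1N\sum_{j,j'}Y_{jj'}=\langle A,Y\rangle+\langle Q,Y\rangle-\lambda\tr Y\ge(1-8\lambda)\tr Y .
\]
The entries of row $j$ lie in $[0,Y_{jj}]$. So some row $j$ with $Y_{jj}>0$ has average entry at least $(1-8\lambda)Y_{jj}$. In that row $Y_{jj'}>Y_{jj}/2$ for all but at most $16\lambda N\le N/10$ positions $j'$. Each position with this property lies in $W$, and by~\eqref{eq:one}, $w_{j'}$ is the only node at that position which passes the algorithm's test for $u=w_j$. Thus $\mu_1\cdots\mu_N$ differs from $\enc(i)$ in at most a tenth of its bits, and it decodes to $i$.
\end{proof}

\section{A Sublinear Time $\ell_1/\ell_1$ Algorithm}

We now assemble the weak system. The same lemma serves both theorems.

\begin{lemma}[Weak system]\label{lem:weak}
For all integers $1\le s\le n$ and $1\le R\le\poly(n)$ there are a $0/1$ matrix $\Phi_{s,R}$ and a deterministic decoder with the following properties.
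\begin{itemize}
\item For every $x\in\R^n$, given $\Phi_{s,R}\,x$, the decoder lists the nonzero entries of a vector $y$ such that $|x_i-y_i|\le\|x_{-s}\|_1/(Rs)$ for all $i$ outside a set $E$ with $|E|<s/4$.
\item The matrix has $\Oh(R^2s\log n)$ rows and is stored in $\Oh(Rs\log n)$ words. The nonzero entries of any column can be listed in time $\Ot(Rs)$.
\item The decoder runs in time $\Ot(R^4s^3)$.
\end{itemize}
\end{lemma}

\begin{proof}
Take the scheme of Lemma~\ref{lem:hash} and, within each group, the messages of Section~\ref{sec:msg}. For each hash function $h_{j,t}$ and each bucket $\beta\in[b]$ the sketch has two counters,
\[
K_{j,t}(\beta,\sigma)=\sum_{i:\ h_{j,t}(i)=\beta,\ \enc(\bar m_{i,j})_t=\sigma}x_i,\qquad\sigma\in\{0,1\}.
\]
The decoder has three steps.
\begin{enumerate}
\item For each $j$ and each $a\in[b^2]$, form the $M$-bit word whose $t$-th bit is a value of $\sigma$ maximizing $|K_{j,t}(f_{j,t}(a),\sigma)|$. Decode it to obtain $\Tab(j,a)$, using an arbitrary string if decoding fails.
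\item Apply Lemma~\ref{lem:stitch} to the table of each group, and let $\mathcal L$ be the union of the $R$ lists.
\item For $i\in\mathcal L$, let $y_i$ be a median, over all $(j,t)$, of $K_{j,t}(h_{j,t}(i),0)+K_{j,t}(h_{j,t}(i),1)$. Set $y_i=0$ for $i\notin\mathcal L$.
\end{enumerate}

\paragraph{Correctness.} Let $\tau=\|x_{-s}\|_1/(Rs)$ and let $E$ be the set of bad indices, so $|E|<s/4$ by Lemma~\ref{lem:bad}. Fix $i\notin E$. If $h_{j,t}$ is not noisy for $i$, the two counters of its bucket are $x_i+\alpha$ and $\alpha'$, where $|\alpha|+|\alpha'|\le\tau$. Their sum is within $\tau$ of $x_i$. This holds for more than half of the pairs $(j,t)$, so $|x_i-y_i|\le\tau$ whenever $i\in\mathcal L$.

It remains to show that $|x_i|>\tau$ implies $i\in\mathcal L$. In this case $|x_i+\alpha|>|\alpha'|$, so at the node $(j,g_j(i))$ Step~1 reads the bit $\enc(\bar m_{i,j})_t$ correctly whenever $h_{j,t}$ is not noisy for $i$. By averaging, in some group at most a $\delta=\lambda/10$ fraction of the hash functions are noisy for $i$. By Markov's inequality, all but at most $\lambda N$ positions $j$ of that group have at most $M/10$ wrong bits. At these positions $\Tab(j,g_j(i))=\bar m_{i,j}$, and Lemma~\ref{lem:stitch} puts $i$ in $\mathcal L$.

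\paragraph{Rows, storage and running time.} There are $2bRNM=\Oh(R^2s\log n)$ counters. The matrix is specified by $G$ and by $\Oh(R\log n)$ functions, so Lemma~\ref{lem:hash} gives the bounds on storage and on listing a column. Steps~1 and~2 take time $\Ot(Rb^2s)$ and produce $|\mathcal L|=\Ot(Rb^2)$ candidates. Step~3 takes time $\Ot(Rs)$ per candidate. The total is $\Ot(R^2b^2s)=\Ot(R^4s^3)$.
\end{proof}

Subtracting the $s$ largest estimates halves the number of entries that must be excluded from the tail.

\begin{lemma}[Halving]\label{lem:halve}
Let $y$ be the vector in Lemma~\ref{lem:weak} and let $T=H(y,s)$. Then
\[
\|(x-y_T)_{-\lfloor s/2\rfloor}\|_1\le(1+3/R)\,\|x_{-s}\|_1 .
\]
\end{lemma}

\begin{proof}
Let $H=H(x,s)$ and $\tau=\|x_{-s}\|_1/(Rs)$, and fix a bijection $\phi:H\setminus T\to T\setminus H$. Discard the indices in $E$ and the indices $i\in H\setminus T$ with $\phi(i)\in E$. These number at most $2|E|\le\lfloor s/2\rfloor$. At a remaining index $i\in T$, the vector $x-y_T$ has magnitude at most $\tau$. At a remaining index $i\in H\setminus T$, it has magnitude
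\[
|x_i|\le|y_i|+\tau\le|y_{\phi(i)}|+\tau\le|x_{\phi(i)}|+2\tau .
\]
Outside $H\cup T$ it equals $x$. These bounds use each entry of $x$ outside $H$ at most once, so they sum to at most $\|x_{-s}\|_1+3s\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:l1}]
If $k/\epsilon^2\ge n$, take $\Phi=I$. Otherwise stack the matrices $\Phi_{s_q,R_q}$, where
\[
s_q=\lfloor k/2^{q-1}\rfloor,\qquad R_q=\lceil12q^2/\epsilon\rceil,\qquad q=1,\dots,\lfloor\log k\rfloor+1 .
\]
Start from $\hat x=0$. In round $q$, compute $\Phi_{s_q,R_q}(x-\hat x)$ by linearity, decode it, and add the $s_q$ entries of largest magnitude of the result to $\hat x$. The final $\hat x$ has at most $\sum_qs_q\le2k$ nonzero entries. We have $s_{q+1}=\lfloor s_q/2\rfloor$, and the last round has $s_q=1$. Applying Lemma~\ref{lem:halve} to each round therefore gives
\[
\|x-\hat x\|_1\le\|x_{-k}\|_1\prod_q\Big(1+\frac\epsilon{4q^2}\Big)\le e^{\epsilon/2}\|x_{-k}\|_1\le(1+\epsilon)\|x_{-k}\|_1 .
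\]
Since $\sum_qq^42^{-q}$ converges, there are $\Oh(\sum_qR_q^2s_q\log n)=\Oh(\epsilon^{-2}k\log n)$ rows, and the matrix takes $\Oh(\sum_qR_qs_q\log n)=\Oh(\epsilon^{-1}k\log n)$ words. Round $q$ takes time $\Ot(kR_qs_q+R_q^4s_q^3)$, for a total of $\Ot(k^3\epsilon^{-4})$.
\end{proof}

\section{A Sublinear Time $\ell_\infty/\ell_1$ Algorithm}

Put $k=\lceil1/\epsilon\rceil$. Then $1/k\le\epsilon$ and $k^2\ge\lceil1/\epsilon^2\rceil$, so it suffices to prove the following form of the main theorem.

\begin{mainagain}[rephrased]
There is a $0/1$ matrix $\Phi$ with $\Oh(k^2\log n)$ rows, stored in $\Oh(k^2\log n)$ words, such that for every $x\in\R^n$ and every integer $t\ge0$ one can find from $\Phi x$, in deterministic time $\Ot(k^6)$, a $t$-sparse vector $\hat x$ with
\begin{equation}\label{eq:anyt}
\|x-\hat x\|_\infty\le\|x_{-t}\|_\infty+\frac1{2k}\|x_{-k^2}\|_1 .
\end{equation}
In particular, if $0\le r\le k^2$ and $t=r+2k$, then $\|x-\hat x\|_\infty\le\|x_{-r}\|_1/k$.
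\end{mainagain}

The first term in~\eqref{eq:anyt} is unavoidable, since every $t$-sparse vector has error at least $\|x_{-t}\|_\infty$.

\begin{proof}
If $k^2\ge n$, take $\Phi=I$. Otherwise stack the matrix of Theorem~\ref{thm:l1}, for sparsity $k^2$ and error parameter $1$, on top of $\Phi_{1,8k}$. The first block yields a $2k^2$-sparse vector $z$ with $\|x-z\|_1\le2\|x_{-k^2}\|_1$. Compute $\Phi_{1,8k}(x-z)$ and decode it to obtain $y$. The exceptional set in Lemma~\ref{lem:weak} has size less than $1/4$, so it is empty. Hence
\[
\|x-(z+y)\|_\infty\le\frac{\|x-z\|_1}{8k}\le\eta,\qquad\text{where }\eta=\frac{\|x_{-k^2}\|_1}{4k}.
\]
Output $\hat x=(z+y)_T$, where $T=H(z+y,\min\{t,n\})$. On $T$ the error is at most $\eta$. If $i\notin T$, then all $t+1$ entries of $x$ indexed by $T\cup\{i\}$ have magnitude at least $|x_i|-2\eta$, so $|x_i|\le\|x_{-t}\|_\infty+2\eta$. This proves~\eqref{eq:anyt}. The last assertion follows from $\|x_{-(r+2k)}\|_\infty\le\|x_{-r}\|_1/(2k)$ and $\|x_{-k^2}\|_1\le\|x_{-r}\|_1$.

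\paragraph{Running time.} Finding $z$ takes time $\Ot(k^6)$. Subtracting it from the second block takes time $\Ot(k^3)$, and decoding that block takes time $\Ot(k^4)$.

\paragraph{Rows and storage space.} Each block has $\Oh(k^2\log n)$ rows. The first is stored in $\Oh(k^2\log n)$ words and the second in $\Oh(k\log n)$ words.
\end{proof}

\section{Conclusion and Open Problems}

Sublinear-time decoding for the $\ell_\infty/\ell_1$ guarantee with tail parameter $\lceil1/\epsilon^2\rceil$ needs no more rows, up to a constant factor, than the superlinear-time scheme of~\cite{NNW12}. We have not tried to optimize the running time, and the exponent of $\log n$ in it is a large constant. Two questions raised in~\cite{LN18} are not settled here: whether the query time can be brought down to $\Oh(\epsilon^{-2}\poly(\log n))$ in the general turnstile model, and whether a comparable matrix can be constructed explicitly. For the second, it would be enough to construct the hash functions of Lemma~\ref{lem:hash} explicitly, since the expanders and codes we use have explicit constructions.

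\end{document}
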